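\documentclass[reprint, amsmath, amssymb, aps, prl, floatfix]{revtex4-2}
\usepackage{booktabs}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Learn One Orbit, not the Inspiral: Eccentric Gravitational-Wave Surrogates with Guaranteed Accuracy and Optimal Training Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measuring the eccentricity of compact binaries requires fast models of very long gravitational waveforms. The best eccentric surrogates compress these waveforms by using a radial phase in place of time. Their training cost still grows at least linearly with the number of orbits, and they carry no error bound. We present a surrogate that is trained on single orbits and reassembles the inspiral from polynomials in the orbit number. For analytic base models, we prove that it reproduces inspirals of duration $T$ to pointwise accuracy $\delta$, with training cost, storage and cost of evaluation at any given time all polynomial in $\ln(T/\delta)$. The result covers aligned spins, higher modes, and both orbit-averaged and unaveraged radiation reaction, with no post-adiabatic truncation. The number of waveform basis functions is independent of $T$ and grows only as $\ln[1/(1-e)]$ at high eccentricity $e$. In contrast, we show that every basis in the shifted mean anomaly needs at least of order $\min\{(1-e)^{-3/2},\delta^{-2}\}$ functions. Finally, we prove that our number of training orbits is optimal, up to a constant factor, among deterministic data-driven methods with the same guarantee. All results are analytical.
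\end{abstract}

\maketitle

Gravitational-wave (GW) emission circularizes a compact binary~\cite{Peters}, so eccentricity that survives into a detector's band points to dynamical assembly~\cite{Samsing,Zevin}. Future detectors~\cite{ET,CE,LISA} will follow binaries from much wider separations, where the signals are longer and more eccentric.

Inference on these signals needs millions of templates, and eccentric models such as those of Refs.~\cite{Paul,Gamboa} integrate differential equations through every orbit. Averaging transformations remove much of this cost~\cite{LynchI,LynchII,Gamba}. Lynch \textit{et al.}~\cite{LynchII} combine them with tabulated mode amplitudes and reach median mismatches near $10^{-8}$. That approach works from the explicit equations of motion and is truncated at second post-adiabatic order.

Surrogates~\cite{Field} are instead built from a model's output. Maurya \textit{et al.}~\cite{Maurya} found that eccentric data-pieces compress far better against a shifted mean anomaly than against time. They built a non-spinning $(2,2)$-mode surrogate of length $2.77\times10^6M$ for $e\le0.43$, with $36$ amplitude and $21$ phase basis functions. A periastron-aligned radial phase has been used for short numerical relativity waveforms~\cite{Nee,Ravichandran}, and eccentric harmonics have been modeled for $e\le0.2$~\cite{Islam}. All of these surrogates learn from full-length waveforms: the $1404$ training waveforms of Ref.~\cite{Maurya} contain over a million orbits. Their accuracy is established by testing, and only at moderate eccentricity.

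In this \textit{Letter}, we show that \textit{single orbits are sufficient training data for an inspiral of any length}. We fit the change of the binary over one orbit, together with the radiation emitted during that orbit. A Newton series in the orbit number then advances the binary by many orbits at once. We prove that training cost and storage fall from linear in the number of orbits to polylogarithmic, that the basis size falls from a power of $1/(1-e)$ to its logarithm, and that the training cost cannot be improved in order.

Several ingredients are known. Orbit-to-orbit maps underlie GW burst models~\cite{Loutrel}, and polynomial one-revolution maps are used in astrodynamics~\cite{Wittig}. Long-time flows have been built from interpolated short-time flows~\cite{Ying} and by extrapolation across cycles~\cite{Petzold}. Our Lemma~2 adapts the finite-difference approach of Gelfreich and Vieiro~\cite{GV}. What we add is a complete waveform surrogate, an error bound that is uniform in duration and eccentricity, and the two lower bounds.

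\textit{Setting up the problem---}
We set $G=c=M=1$ and scale out the distance. The vector $\lambda$ contains the logarithm of the mass ratio and any aligned spins, and ranges over a fixed box. The symmetric mass ratio is $\eta$. We model a fixed finite set of modes $h_{\ell m}$ that includes $h_{22}$. The base model can be started from any orbital state, and it returns the subsequent states and modes. The \textit{training cost} is the total number of orbits through which it is evolved. Constants implied by $O$, $\Omega$ and $\asymp$ may depend on the base model. They do not depend on the maximum duration $T\ge3$ or the tolerance $0<\delta\le1/4$.

\textit{Waveforms and alignment---}
We treat two families of base models, specified fully in Appendix~B. The first consists of orbit-averaged quasi-Keplerian models, the type to which \texttt{InspiralESIGMA}~\cite{Paul} belongs. With post-Newtonian (PN) parameter $x$, the state is
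\begin{equation}
z=\big(-\ln x,\,-\ln(1-e),\,\lambda\big)\in\mathbb R^d ,
\end{equation}
so $d=3$ without spins and $d=5$ with aligned spins. An orbit starts whenever the mean anomaly $l$ is a multiple of $2\pi$.

The second family has unaveraged radiation reaction, written in the osculating elements of Ref.~\cite{LynchII}. There $e$ is replaced by the two components of the eccentricity vector, which raises $d$ by one, and an orbit is an advance of the radial phase by $2\pi$.

In both cases $z_k$, $t_k$ and $\phi_k$ denote the state, time and orbital phase at the start of orbit $k$, with $t_0=\phi_0=0$. A waveform is labeled by $z_0$. The reference mean anomaly only chooses a time origin within the first orbit.

\textit{Waveform data-pieces---}
The dynamics is invariant under time translations and rotations. Each orbit is therefore determined by its initial state:
\begin{align}
z_{k+1}&=z_k+D(z_k),\qquad t_{k+1}=t_k+\tau(z_k),\nonumber\\
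\phi_{k+1}&=\phi_k+\Phi(z_k),\label{eq:map}\\
h_{\ell m}(t)&=F_{\ell m}(z_k,s)\,\ee^{-\ii m\phi_k},\qquad s=\frac{t-t_k}{\tau(z_k)} .\label{eq:h}
\end{align}
These relations are exact. Our data-pieces are the drift $D$, the period $\tau$, the phase advance $\Phi$ and the one-orbit shapes $F_{\ell m}$. The fraction $s\in[0,1]$ is the analog of the waveform-based mean anomaly of Ref.~\cite{Shaikh}. Errors are measured against the amplitude at the start of the orbit, $A(z)=|F_{22}(z,0)|$.

Let $Z$ be the set of states to be covered, with $1\le\tau\le T$ on $Z$. An \textit{inspiral} is a sequence of consecutive states $z_0,\dots,z_{N-1}\in Z$ with $t_N\le T$. We use the maximum norm for $z$, and write $V$ for the volume of the unit neighborhood of $Z$.

We call a model with continuous modes \textit{regular} if there are constants $r,C$ independent of $T$, a function $0<\eps\le C$ on $Z$, and a width $a\in[1/T,1]$, such that the following hold for every $c\in Z$.
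\begin{enumerate}
\item[(A1)] $D$, $\tau$ and $\Phi$ are holomorphic for $|z-c|\le r$. There $|D|\le\eps(c)$, $|\tau|\le CT$ and $|\Phi|\le C$.
\item[(A2)] For each $s_0\in[0,1]$, $F_{\ell m}$ is holomorphic and bounded by $CA(c)$ for $|z-c|\le r$ and $|s-s_0|\le r\,(a+\min\{s_0,1-s_0\})$.
\item[(A3)] Every inspiral has $\sum_k\eps(z_k)\le C\ln T$. Also, $\eps$ and $A$ change by at most a factor $C$ between points of $Z$ that are within distance $r$ or one orbit apart.
\end{enumerate}
Here $\eps$ measures the radiation reaction per orbit, and $a$ is the fraction of an orbit taken by the sharpest periastron passage.

Appendix~B proves that both families are regular, with $a=(1-e_{\max})^{3/2}$, where $e_{\max}$ is the largest eccentricity in $Z$. For fixed $e_{\max}<1$ one has $V\asymp\ln T$. For quasi-Keplerian models whose PN corrections are controlled by $x/(1-e^2)$, the constants remain uniform as $e_{\max}\to1$. The eccentricity can then be left unrestricted, with $V\asymp\ln^2T$.

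\textit{Compressibility of data-pieces---}
We first identify the limit of the shifted mean anomaly $l_s=l-\alpha$ of Ref.~\cite{Maurya}, where $\alpha$ is the final mean anomaly. This variable equalizes the periods of all waveforms, but the periastron bursts still slide as $\alpha$ varies. Translates of a narrow pulse cannot be compressed.

\textbf{Proposition 1.} \textit{In the leading-order quasi-Keplerian model, fix $\lambda$ and an evolution $x(l_s),e(l_s)$ with $e\ge e_*$ for one full orbit. Suppose that linear combinations of $J$ fixed functions of $l_s$ reproduce the residual amplitude $\Delta A=|h_{22}|-|h_{22}^{\rm circ}|$ for every $\alpha$, with pointwise error at most $\delta$ times the instantaneous periastron amplitude. Then}
\begin{equation}
J+1\ge\Big(\frac{1-\delta}{\delta+\sqrt\mu}\Big)^2,\qquad \mu=\frac{(1-e_*)^{3/2}}{(1+e_*)^{1/2}} .
\label{eq:lower}
\end{equation}
\textit{The same bound holds for $J$ functions of time, and for approximations of $h_{22}$ by $J$ mean-anomaly harmonics.}

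The proof is in Appendix~D. At $\delta=10^{-3}$, Eq.~\eqref{eq:lower} requires at least $42$ functions for $e_*=0.9$, $1300$ for $e_*=0.99$, and $3\times10^4$ for $e_*=0.999$, however the basis is chosen.

Alignment at periastron, as in Ref.~\cite{Nee}, avoids this obstruction. In Eq.~\eqref{eq:h} every quasi-Keplerian burst lies at $s=0$ or $s=1$. We resolve the bursts with piecewise polynomials on a mesh refined geometrically toward these points~\cite{Gui}, which takes $O(\ln(2/a))$ intervals. One such basis serves every orbit of every binary.

\textit{Orbit-number parameterization---}
Iterating Eq.~\eqref{eq:map} would take $N$ steps. To avoid this, let $P(z)=z+D(z)$ and $\Delta g=g\circ P-g$. Since $g\circ P^i=(1+\Delta)^ig$,
\begin{equation}
\sum_{i=0}^{k-1}g(P^iz)=\sum_{j=0}^{k-1}\binom{k}{j+1}\,\Delta^jg(z).
\label{eq:newton}
\end{equation}
For $g=D,\tau,\Phi$, the left side is the change of state, time and phase over $k$ orbits. When $k\eps$ is below a fixed constant, the terms on the right decay as $2^{-j}$ (Lemma~2). A polynomial of degree $n$ in $k$ thus spans a \textit{block} of order $1/\eps$ orbits with relative error $O(2^{-n})$. By (A3), an inspiral consists of $O(\ln T)$ blocks.

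Equation~\eqref{eq:newton} is a finite identity, because $k$ is an integer. It therefore has no accuracy floor, unlike an expansion truncated in powers of the radiation reaction. Late in the inspiral the blocks shrink to single orbits.

\textit{Parameter space fits---}
We cover $Z$ with $O(V)$ cells of fixed size. In each cell we evolve the base model for \textit{one orbit} from every node of an $n^d$ Chebyshev grid, and interpolate the data-pieces. This extends the use of instantaneous orbital elements as fit variables in Ref.~\cite{Maurya}: none of our fits refers to a reference time. The differences in Eq.~\eqref{eq:newton} are computed from the fitted map, so they need no further training data. Appendix~A lists the steps.

\textit{Results---}
Each block amplifies earlier errors by a bounded factor, so the whole inspiral amplifies them by at most a power of $T$. The fits converge exponentially in $n$, and a logarithmic $n$ absorbs this growth. Appendix~C proves the resulting statement.

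\textbf{Theorem 1.} \textit{Let the base model be regular, and put $L=\ln(T/\delta)$. The construction of Appendix~A gives a surrogate $\tilde h$ with}
\begin{equation}
|\tilde h_{\ell m}(t)-h_{\ell m}(t)|\le\delta\,A(z_k),\qquad t_k\le t\le t_{k+1},
\label{eq:main}
\end{equation}
\textit{on every orbit of every inspiral. The numbers of training orbits and of waveform basis functions are}
\begin{equation}
Q=O(VL^d),\qquad B=O\Big(\ln\frac1\delta\,\ln\frac2a\Big).
\end{equation}
\textit{The surrogate stores $O(VL^{d+2})$ numbers. Given $z_0$, it is evaluated at any one time in $O(L^{d+2})$ operations.}

Equation~\eqref{eq:main} holds without optimization over time or phase. By (A2) and Cauchy's estimate, $|h_{22}|\ge A/2$ during a fraction $\Omega(a)$ of each orbit. The squared relative $L^2$ error of $h_{22}$, and hence its white-noise mismatch, is therefore $O(\delta^2/a)$. Since $a\ge1/T$, replacing $\delta$ by $\delta\sqrt a$ leaves the order of $L$ unchanged.

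The training cost is the best possible.

\textbf{Theorem 2.} \textit{Take a quasi-Keplerian model and its domain $Z$ from Appendix~B, with $C$ and $T$ sufficiently large. Consider any deterministic method that obtains its information by evolving the base model, with starting states and lengths chosen adaptively. If the method achieves Eq.~\eqref{eq:main} for every regular model on $Z$ with the same $r,C,\eps,a$, then it evolves the given model through $\Omega(VL^d)$ orbits.}

The proof, in Appendix~D, places no restriction on the form of the surrogate. It applies equally to reduced bases, Gaussian processes and neural networks.

\begin{table*}
\caption{Scaling of data-driven eccentric surrogates with the number of orbits $N$, the eccentricity $e$ and the pointwise tolerance $\delta$. Here $L=\ln(T/\delta)$ and $V=O(\ln^2T)$, whereas $N\asymp T^{5/8}$ at moderate eccentricity. An entry $\ge N$ reflects training on full-length waveforms, or basis functions stored on a grid that resolves every orbit. The lower bounds on basis size follow from Proposition~1. A dash means that we claim no bound.}
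\label{tab:scaling}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lcccc}
\toprule
Method & Training orbits & Stored numbers & Basis functions & Accuracy\\
\midrule
Shifted mean anomaly~\cite{Maurya} & $\ge N$ & $\ge N$ & $\Omega(\min\{(1-e)^{-3/2},\delta^{-2}\})$ & tested\\
Aligned radial phase~\cite{Nee,Ravichandran} & $\ge N$ & $\ge N$ & --- & tested\\
Eccentric harmonics~\cite{Islam} & $\ge N$ & --- & $\Omega(\min\{(1-e)^{-3/2},\delta^{-2}\})$ & tested\\
\midrule
This work & $\Theta(VL^d)$ & $O(VL^{d+2})$ & $O\big(\ln(1/\delta)\ln[2/(1-e)]\big)$ & proved\\
\bottomrule
\end{tabular*}
\end{table*}

Table~\ref{tab:scaling} compares these results with existing surrogates. At fixed $\delta$ and sufficiently large $T$, \textit{our entire training set contains fewer orbits than one full-length waveform}. For scale, the orbits evolved to train the longest eccentric surrogate of Ref.~\cite{Maurya} would fill a single-orbit grid with more than $100$ nodes along each of its three dimensions.

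The averaging method of Ref.~\cite{LynchII} also avoids long training waveforms. Compared with it, our construction needs no analytic manipulation of the equations of motion, and it reaches any tolerance by raising polynomial degrees alone.

\textit{Conclusions---}
We have shown that long eccentric inspirals admit surrogates of polylogarithmic size, trained on an optimal number of single orbits, with a pointwise error guarantee. The guarantee includes aligned spins, higher modes and high eccentricity, which Ref.~\cite{Maurya} left for future work. Proposition~1 shows that the last of these requires a change of representation.

These are results on scaling. We have not implemented the construction, the constants in the proofs are generous, and we make no claim about run times relative to existing codes. The hypotheses concern a model's equations, and any non-analytic switch in an implementation would need separate treatment. Precession, hereditary memory and the merger are not covered. Neither are numerical relativity data, which cannot be started cleanly from a prescribed state.

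\section*{Data Availability}
No data were generated for this work.

\onecolumngrid
\section*{End Matter}
\twocolumngrid

\textit{Appendix A: Construction of the single-orbit surrogate---}
Here and in Appendix~C we measure $z$, $D$ and $\eps$ in units of $r/15$, so that the $z$-domains in (A1) and (A2) have radius $15$. The integers $n$ and $n_s$ are fixed in Appendix~C.
\begin{enumerate}
\item Choose a maximal set of centers $c\in Z$ with mutual distances at least $1/2$. There are $O(V)$ centers, and each point of $Z$ lies within $1/2$ of one. The cell of $c$ is the real cube $|z-c|\le1$.
\item Evolve the base model for one orbit from each node of the $n^d$ tensor Chebyshev grid of each cell. Nodes with slightly negative $e$ use the same analytic equations.
\item For $g=D,\tau,\Phi$, let $\tilde g=Ig$, where $I$ denotes polynomial interpolation on this grid. Put $\tilde P(z)=z+\tilde D(z)$.
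\item Divide $[0,1/2]$ at the points $s_i=a[(1+2r/5)^i-1]$, and reflect this mesh about $1/2$. The basis consists of the polynomials of degree below $n_s$ on each interval, so $B=O(n_s\ln(2/a))$. Let $\tilde F_{\ell m}$ interpolate $F_{\ell m}$ at $n_s$ Chebyshev nodes per interval and on the grid in $z$.
\item Set the block length $K=\max\{1,\lfloor1/(22\eps(c))\rfloor\}$. From here on, $\Delta$ is defined with $\tilde P$ in place of $P$. For $j<\min\{n,K\}$, compute $\Delta^j\tilde g$ at the nodes by iterating $\tilde P$, and store $I\Delta^j\tilde g$.
\item To evaluate, start from $\tilde z=z_0$ and select the nearest center. For $1\le k\le K$, take the changes of state, time and phase over $k$ orbits to be
\begin{equation}
S_kg(\tilde z)=\sum_{j<\min\{n,k\}}\binom{k}{j+1}(I\Delta^j\tilde g)(\tilde z).
\label{eq:table}
\end{equation}
Begin a new block at $k=K$. This defines $\tilde z_k$, $\tilde t_k$ and $\tilde\phi_k$ for all orbits.
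\item Given $t$, find its block, and then find $k$ with $\tilde t_k\le t\le\tilde t_{k+1}$ by bisection. Put $s=(t-\tilde t_k)/(\tilde t_{k+1}-\tilde t_k)$. Return $\tilde F_{\ell m}(\tilde z_k,s)\,\ee^{-\ii m\tilde\phi_k}$, using the center nearest to $\tilde z_k$. If $t>\tilde t_N$, use $k=N-1$ and $s=1$.
\end{enumerate}

\textit{Appendix B: Regularity of the base models---}
Let $p=(1-e^2)/x$, let $u$ be the eccentric anomaly, and let $v(e,u)$ be the Keplerian true anomaly. A quasi-Keplerian model has the form~\cite{Peters,Paul}
\begin{align}
\frac{d\ln x}{dl}&=\frac{\eta p^{-5/2}}{1-e^2}\Big[\tfrac2{15}(96+292e^2+37e^4)+R_1\Big],\nonumber\\
\frac{de}{dl}&=-\eta p^{-5/2}\Big[\tfrac{e}{15}(304+121e^2)+R_2\Big],\nonumber\\
\frac{dt}{dl}&=x^{-3/2}(1+R_3),\nonumber\\
l&=u-e\sin u+(1-e)^{3/2}R_4,\label{eq:qk}\\
\frac{d\phi}{dl}&=\frac{\sqrt{1-e^2}}{(1-e\cos u)^2}\,(1+R_5),\nonumber\\
h_{\ell m}&=\frac{\eta}{p}\,(H_{\ell m}+R_6^{\ell m})\,\ee^{-\ii m\phi}.\nonumber
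\end{align}
The leading amplitudes $H_{\ell m}$ are polynomials in $e,\cos v,\sin v$, and vanish for PN-suppressed modes. Up to normalization,
\begin{equation}
H_{22}=1+e\cos v+(1+e\,\ee^{\ii v})^2 .
\label{eq:H22}
\end{equation}
The corrections $R_{1,2,3}$ depend on $z$. The others depend on $(z,u,v)$ and are invariant under a joint shift of $u$ and $v$ by $2\pi$. \textit{We assume that the $R_i$ are holomorphic in a complex neighborhood of fixed width of the physical arguments, and tend to zero uniformly there as $p\to\infty$.}

For fixed $e_{\max}<1$, this holds for any finite PN series with real-analytic coefficients, including terms with powers of $\ln x$. For unrestricted $e$, we require it uniformly on $0\le e<1$. The leading-order model has all $R_i=0$.

The weak-field part of $Z$ consists of the states in the chosen eccentricity range with
\begin{equation}
p\ge p_0,\qquad \hat\eps\equiv\frac{\eta p^{-5/2}}{1-e}\le\eps_0,\qquad\tau\le T .
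\end{equation}
The middle condition says that one orbit changes the binding energy by a small fraction. We choose constants $r\ll\rho\ll1$, and then take $p_0$ large and $\eps_0\ll r$. Fix a state $c$ in this set, and write $\xi=1-e$ at $c$.

(i) \textit{Kepler's equation.} For $l_0\in[-\pi,\pi]$, let $u_0$ solve $l_0=u_0-e\sin u_0$ at $c$, and put $\sigma^2=1-e\cos u_0$. Then $\sigma^2\asymp\xi+u_0^2$ and $|l_0|\asymp|u_0|(\xi+u_0^2)$, so $\sigma^3\asymp\xi^{3/2}+|l_0|$.

Take complex $z$ with $|z-c|\le r$, and $u=u_0+\sigma w$ with $|w|\le\rho$. The eccentricity changes by $O(r\xi)$, and $\sin u=O(\sigma)$. Hence $1-e\cos u=\sigma^2[1+O(\rho)]$. The identity
\begin{equation}
dv=\frac{\sqrt{1-e^2}\,du+\sin u\,de/\sqrt{1-e^2}}{1-e\cos u}
\end{equation}
shows that $v$ changes by $O(\rho\sqrt\xi/\sigma)=O(\rho)$. The $R_i$ are therefore defined and small on this domain.

For $|l-l_0|\le r(\xi^{3/2}+|l_0|)$, Kepler's equation divided by $\sigma^3$ reads
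\begin{equation}
w+O(\rho^2)+O(r)+O(\sup|R_4|)=0 .
\end{equation}
By Rouch\'e's theorem it has exactly one root with $|w|<\rho$, and that root is holomorphic in $(z,l)$. For real arguments the root is real. It is the physical root, since Cauchy's estimate in $w$ shows that $\partial l/\partial u>0$ for real $u$. On these domains, $H_{\ell m}+R_6^{\ell m}=O(1)$ and $d\phi/dl=O(\sqrt\xi/\sigma^4)$. Taking $l=0$ in Eq.~\eqref{eq:H22} gives $A\asymp\eta/p$.

(ii) \textit{Drift and time.} We have $dz/dl=O(\hat\eps)$ for $|z-c|\le r$. A solution starting within $r/2$ of $c$ is thus holomorphic in its initial value and in $|l|\le8\pi$, and moves by $O(\hat\eps)$. This bounds $D$. Along the solution $dt/dl$ is constant up to a factor $1+O(\hat\eps)$, which bounds $\tau$.

It also follows that $s=t(l)/t(2\pi)$ has a holomorphic inverse on $|s|\le2$, with $l(0)=0$, $l(1)=2\pi$ and $dl/ds=2\pi[1+O(\hat\eps)]$. Hence
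\begin{equation}
l(s)-2\pi s=O(\hat\eps)\min\{|s|,|1-s|\}.
\end{equation}
Since $a\le\xi^{3/2}$, the domains of (A2), with $r/20$ in place of $r$, are mapped into those of (i), with $l_0=2\pi s_0$ modulo $2\pi$.

(iii) \textit{Phase.} The bound $\sqrt\xi/\sigma^4$ is comparable to the Keplerian $dv/dl$ at $l_0$, whose integral over an orbit is $2\pi$. Integrating $d\phi/dl$ along the real axis thus gives $O(1)$. Continuing across a disk of (i) adds $O(\sqrt\xi/\sigma)=O(1)$. Therefore $\Phi$ and $\ee^{-\ii m\phi}$ are bounded. This proves (A1) and (A2), with $\eps$ a constant multiple of $\hat\eps$.

(iv) \textit{Total drift.} By Eq.~\eqref{eq:qk}, $d\ln x/dl\ge6\hat\eps$. Since $\tau\asymp x^{-3/2}$ and $\tau\le T$, the range of $\ln x$ is $O(\ln T)$. This bounds the sum in (A3). The rest of (A3) follows from the explicit forms of $\hat\eps$ and $\eta/p$. Finally, $1-e^2\ge p_0x$ gives $a\ge1/T$ and $-\ln(1-e)=O(\ln T)$, and hence the upper bounds on $V$. The box used in Appendix~D gives the matching lower bounds.

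\textit{Late inspiral.} We may add to $Z$ any fixed compact set of states in which each inspiral spends a bounded number of orbits. We require only that, for one orbit from each such state, the equations remain real-analytic with $dt/dl>0$, $\partial l/\partial u>0$ and $h_{22}\neq0$. Analytic dependence on initial data and compactness then give (A1)--(A3), after adjusting the constants. No smallness of the PN terms or of the radiation reaction is needed there.

\textit{Unaveraged models.} Let $z=(\ln p,e_1,e_2,\lambda)$, where $p$ is now the osculating semilatus rectum and $(e_1,e_2)$ is the eccentricity vector, of length at most a fixed $e_{\max}<1$. In terms of a radial phase $\chi$, the equations take the form~\cite{LynchII}
\begin{gather}
\frac{dz}{d\chi}=\eta p^{-5/2}f,\quad \frac{dt}{d\chi}=p^{3/2}f_t,\quad\frac{d\phi}{d\chi}=f_\phi,\nonumber\\
h_{\ell m}=(\eta/p)\,f_{\ell m}\,\ee^{-\ii m\phi},
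\end{gather}
and are nonsingular at $e=0$. The functions $f,f_t,f_\phi,f_{\ell m}$ depend on $(z,\chi)$ and are $2\pi$-periodic in $\chi$. For $p\ge p_0$ we assume that they are holomorphic and bounded in a neighborhood of fixed width of the physical arguments. We also assume that $f_t$, $|f_{22}|$ and minus the $\chi$-average of the $\ln p$ component of $f$ have positive lower bounds, as they do at leading order.

For large $p_0$, the solution is holomorphic in a fixed neighborhood of $\chi\in[0,2\pi]$ and moves by $O(\eta p^{-5/2})$. This gives (A1) with $\eps\asymp\eta p^{-5/2}$. The function $s(z,\chi)$ is holomorphic and bounded near the real points, where $\partial s/\partial\chi$ is bounded below. The inverse function theorem then gives (A2) with uniform radii. Each orbit lowers $\ln p$ by an amount $\asymp\eps$, which gives (A3). The late inspiral is added as before.

\textit{Appendix C: Proof of Theorem 1---}
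Fix a center $c$. Write $\eps=\eps(c)$, and let $\|\cdot\|_\rho$ be the supremum over complex $|z-c|\le\rho$. Put $\gamma=4d\,2^{-n}$ and assume $\gamma\le1$.

\textbf{Lemma 1.} \textit{For holomorphic $f$ and $\rho\ge1$, $\|If-f\|_\rho\le\gamma\|f\|_{2\rho+3}$.}

\textit{Proof.} In one variable, take $c=0$ and let $\omega$ be the monic polynomial vanishing at the $n$ nodes. Hermite's formula is
\begin{equation}
f(z)-If(z)=\frac1{2\pi\ii}\oint_{|y|=2\rho+3}\frac{\omega(z)}{\omega(y)}\frac{f(y)\,dy}{y-z}.
\end{equation}
For $|z|\le\rho$ we have $|\omega(z)/\omega(y)|\le[(\rho+1)/(2\rho+2)]^n$ and $|y|/|y-z|\le2$. The error is thus at most $2^{1-n}\|f\|_{2\rho+3}$. Interpolating one variable at a time gives the factor $(1+2^{1-n})^d-1\le\gamma$. \hfill$\square$

Let $G$ be the bound in (A1) on $g=D$, $\tau$ or $\Phi$. Lemma~1 with $\rho=6$ gives
\begin{equation}
\|\tilde g-g\|_6\le\gamma G,\qquad\|\tilde g\|_6\le2G,\qquad\|\tilde D\|_6\le2\eps .
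\label{eq:fit}
\end{equation}

\textbf{Lemma 2.} \textit{For $1\le k\le K$,}
\begin{equation}
\Big\|S_kg-\sum_{i<k}\tilde g\circ\tilde P^i\Big\|_1\le5\gamma kG .
\end{equation}

\textit{Proof.} Let $2\eps\le\sigma\le\rho\le6$ and $|z-c|\le\rho-\sigma$. The function $w\mapsto f(z+w\tilde D(z))-f(z)$ vanishes at $w=0$ and is bounded by $2\|f\|_\rho$ for $|w|\le\sigma/(2\eps)$. Schwarz's lemma at $w=1$ gives
\begin{equation}
\|\Delta f\|_{\rho-\sigma}\le(4\eps/\sigma)\|f\|_\rho .
\end{equation}
If $1\le j<k$, then $K\ge2$ and $k\eps\le1/22$. We may therefore apply this estimate $j$ times with $\sigma=1/j$, obtaining $\|\Delta^j\tilde g\|_5\le2G(4j\eps)^j$. Using $\binom{k}{j+1}\le k^{j+1}/j!$, $j^j/j!\le\ee^j$ and $4\ee/22<1/2$, we find
\begin{equation}
\binom{k}{j+1}\|\Delta^j\tilde g\|_5\le2kG\,2^{-j}.
\label{eq:decay}
\end{equation}
This also holds for $j=0$. The identity~\eqref{eq:newton} applies to $\tilde P$ on $|z-c|\le5$, because $k-1$ steps move a point by at most $1/11$.

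Dropping the terms with $j\ge n$ costs at most $4kG\,2^{-n}\le\gamma kG$. The remaining sum is bounded by $4kG$ at radius $5$. By Lemma~1, interpolating it costs at most $4\gamma kG$. \hfill$\square$

\textit{One block.} Suppose a block starts from a computed state $\tilde z$ at distance $E\le1/4$ from the true state $z\in Z$. The selected center satisfies $|\tilde z-c|\le3/4$ and $|z-c|\le1$. For $i<K$, both $\tilde P^i\tilde z$ and $P^iz$ stay within distance $2$ of $c$. There $g$ has Lipschitz constant at most $G/13$, by Cauchy's estimate. By Eq.~\eqref{eq:fit}, the distances $E_i=|\tilde P^i\tilde z-P^iz|$ obey
\begin{equation}
E_{i+1}\le(1+\eps/13)E_i+\gamma\eps .
\end{equation}
Since $K\eps=O(1)$, we get $E_i=O(E+\gamma)$. Combining this with Eq.~\eqref{eq:fit} and Lemma~2,
\begin{equation}
\Big|S_kg(\tilde z)-\sum_{i<k}g(P^iz)\Big|=O\big(kG(E+\gamma)\big).
\label{eq:block}
\end{equation}
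For $g=D$ we have $kG=O(1)$. The state error throughout the block is therefore at most $C_1(E+\gamma)$, for a constant $C_1\ge1$.

\textit{All blocks.} A completed block has $K\eps\ge1/44$, so it contributes at least a fixed positive amount to the sum in (A3). As long as the errors remain below $1/4$, there are thus $b=O(\ln T)$ blocks, and the state error is at most $(2C_1)^b\gamma=T^{O(1)}\gamma$. Choosing $\gamma$ so that this is below $1/4$ closes the induction.

Now sum Eq.~\eqref{eq:block} over the blocks for $g=\tau$ and $g=\Phi$, using $N\le T$ and $G\le CT$. All errors in $\tilde z_k$, $\tilde t_k$ and $\tilde\phi_k$ are at most
\begin{equation}
E_*=T^{C_2}\gamma
\end{equation}
for a constant $C_2$. When $E_*\le1/4$, the $\tilde t_k$ are increasing, because $\tau\ge1$.

\textit{The waveform.} At the midpoint of each mesh interval, the disk in (A2) has radius at least five times the interval's half-width. We apply Lemma~1 with $\rho=1$, first in $s$ and then in $z$. On each cell this gives $|\tilde F_{\ell m}-F_{\ell m}|=O(2^{-n_s}+\gamma)A(c)$.

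Let $k$ and $s$ be as in step~7, and put $t'=t_k+s\,\tau(z_k)$. Then $|t-t'|\le E_*$. Equation~\eqref{eq:h} and Cauchy's estimate in $z$ give
\begin{equation}
|\tilde h_{\ell m}(t)-h_{\ell m}(t')|=O(2^{-n_s}+E_*)\,A(z_k).
\end{equation}
The times $t$ and $t'$ lie in the same orbit or in adjacent orbits, whose amplitudes are comparable by (A3). The true mode is continuous, and Cauchy's estimate in $s$ bounds its time derivative by $O(A/a)=O(TA)$. The total error is therefore $O(2^{-n_s}+TE_*)A$. Equation~\eqref{eq:main} follows with $n_s=O(\ln(1/\delta))$ and $n=O(L)$.

\textit{Cost.} Training uses $O(Vn^d)$ orbits, and the tables hold $O(Vn^d(n+B))=O(VL^{d+2})$ numbers. Crossing all blocks takes $O(n^{d+1}\ln T)$ operations. The bisection takes $O(n\ln T)$ and the shape takes $O(n^dn_s)$. \hfill$\square$

Operations are counted in exact arithmetic. Forming the differences in step~5 involves cancellation and calls for extended precision. This is done once, offline, and on the fitted polynomials only.

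\textit{Appendix D: Proofs of the lower bounds---}

\textit{Proposition 1.} Since $(1+e\cos v)(1-e\cos u)=1-e^2$, Eq.~\eqref{eq:H22} gives
\begin{equation}
|H_{22}|\le2+3e\cos v+e^2=(1+e\cos v)(2+e\cos u),
\end{equation}
with equality at periastron. The amplitude divided by its periastron value is therefore at most $(1-e)/(1-e\cos u)$. The mean square of this ratio over $l$ is
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\frac{(1-e)^2\,du}{1-e\cos u}=\frac{(1-e)^{3/2}}{(1+e)^{1/2}}\le\mu .
\end{equation}

Take $W$ equally spaced values $l_j$ of $l_s$ across the given orbit. Let $X_{ij}$ be the amplitude at $l_s=l_j$ for $\alpha=-l_i$, divided by the periastron amplitude at $l_j$. Then $X_{jj}=1$. As $W\to\infty$, the Frobenius norm obeys $\|X\|_F\le W(\sqrt\mu+o(1))$.

The quasi-circular amplitude does not depend on $\alpha$. The assumed basis thus yields a matrix $Y$ of rank at most $J+1$ with $|Y_{ij}-X_{ij}|\le\delta$. Hence $|\mathrm{tr}\,Y|\ge W(1-\delta)$ and $\|Y\|_F\le W(\sqrt\mu+\delta+o(1))$. Equation~\eqref{eq:lower} follows from $|\mathrm{tr}\,Y|^2\le\mathrm{rank}(Y)\,\|Y\|_F^2$, a standard tool for matrices close to the identity~\cite{Alon}.

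The map $t(l_s)$ is also independent of $\alpha$, so the argument covers bases in time. For $J$ harmonics, use $X_{ij}=h_{22}(l_j;\alpha=-l_i)/h_{22}(l_j;\alpha=-l_j)$. Its entries have the same moduli as before, and each harmonic contributes rank one. \hfill$\square$

\textit{Theorem 2.} Following a standard strategy~\cite{Traub}, we construct a second regular model with identical training data. Put $\Lambda=(\ln T)/10$. Consider the box in which $-\ln x\in[2\Lambda,3\Lambda]$, $-\ln(1-e)\in[1,\Lambda]$, and $\lambda$ is unrestricted within its range. For fixed $e_{\max}$, replace the second interval by one corresponding to a fixed closed subinterval of $(0,e_{\max})$.

For large $T$ this box lies in $Z$ and has volume $V'\asymp V$. Within unit distance of it, $|D|\le\eps_*$ for some $\eps_*\asymp T^{-3/20}$, and $\tau=O(T^{9/20})$.

Let $\nu=L/(10dr)$. Consider the real trigonometric polynomials that have this box as a period cell and angular frequencies at most $\nu$ in each coordinate. They form a space of dimension at least $V'(\nu/2\pi)^d=\Omega(VL^d)$. Suppose the method evolves fewer orbits than this dimension, counting partial orbits as whole ones. Then some nonzero $U$ in the space vanishes at the initial state of every evolved orbit.

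Normalize $U$ so that $\sup_{\mathbb R^d}|U|=U(z_0)=1$, with $z_0$ in the box. Bernstein's inequalities~\cite{Boas} give $|\partial_iU|\le\nu$ on $\mathbb R^d$, and $|U|\le\ee^{d\nu r}$ for $|\mathrm{Im}\,z|\le r$. Set
\begin{equation}
K=\lceil1/(2d\nu\eps_*)\rceil,\qquad\psi=4\delta\,U/K .
\end{equation}
For $|\mathrm{Im}\,z|\le r$ we have
\begin{equation}
|\psi|\le8d\nu\eps_*\delta\,(T/\delta)^{1/10}=O(L\,\delta^{9/10}T^{-1/20}),
\end{equation}
which is at most $1$ for large $T$, uniformly in $\delta$.

Define the second model by $\Phi\to\Phi+\psi$ and $F_{\ell m}\to F_{\ell m}\,\ee^{-\ii m\psi s}$. Its modes are continuous, its amplitude $A$ is unchanged, and it is regular once $C$ is large enough. The two models agree on all evolved orbits, so the method returns the same surrogate for both.

The inspiral from $z_0$ stays in $Z$ for $K+1$ orbits, which last $O(T^{3/5})$. For $i<K$ we have $|z_i-z_0|\le1/(2d\nu)$, and so $U(z_i)\ge1/2$. At $t_K$ the two orbital phases therefore differ by $\Theta=\sum_{i<K}\psi(z_i)\in[2\delta,4\delta]$. The two $(2,2)$ modes then differ by $2A(z_K)\sin\Theta>2\delta A(z_K)$. No single surrogate can satisfy Eq.~\eqref{eq:main} for both. \hfill$\square$

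\end{document}
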